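\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\define}[1]{\textbf{#1}}

\title{A short proof that Banach metrics detect virtual homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ron-George and Yadin proved that a finitely generated group virtually surjects onto $\Z$
exactly when the metric-functional boundary of one of its Banach metrics contains a finite orbit.
We give a short, self-contained proof, in which both the metric and the boundary point are given by explicit formulas.
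\end{abstract}

\maketitle

\section{Introduction}

The hard step in Gromov's theorem on groups of polynomial growth \cite{Gromov81} is to find a
{\em virtual homomorphism}: a non-trivial homomorphism from a finite index subgroup to $\Z$.
Karlsson \cite{Karlsson08} observed that any finite orbit in the metric-functional boundary of a Cayley graph supplies one.
Such orbits exist for nilpotent groups, by work of Develin \cite{Develin} in the abelian case and of Walsh \cite{Walsh11} in general.

Ron-George and Yadin \cite{RY24} showed that the converse of Karlsson's observation fails, since no Cayley graph of a
non-abelian free group has a finite orbit in its boundary.
Their main theorem, Theorem \ref{thm:detection} below, says that the converse does hold in the wider class of {\em Banach metrics}.

Their proof, which is the only one we know of, passes to a virtually abelian quotient.
They build a Cayley graph of the quotient in which a Cayley graph of a finite index subgroup $\Z^d$ embeds isometrically.
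They find a finite orbit in its boundary using Develin's description of the boundaries of $\Z^d$
and Walsh's criterion for two geodesics to have the same limit.
They then pull this metric back, rescale it, take its maximum with a Cayley metric, and lift the orbit.
An analysis of four cases shows that the maximum is a Banach metric.
(Boundaries of virtually abelian groups have since been studied further in \cite{BRY25}, by means of polytopes.)

We keep from \cite{RY24} the idea of taking a maximum with a Cayley metric, and change the other term.
A virtual homomorphism, suitably extended to the whole group, has only finitely many translates $f_1,\ldots,f_k$. We use the metric
$$ D(x,y) = \max \Big\{ d_S(x,y) \ , \ \sum_{i=1}^k |f_i(x)-f_i(y)| \Big\} . $$
This choice shortens the argument in three places:
\begin{itemize}
\item The sum is left-invariant because the group permutes its terms. No quotient group or isometric embedding is needed.
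\item The boundary point is a signed sum $\pm f_1 \pm \cdots \pm f_k$, obtained by computing a limit along the powers of one element.
The results of Develin and Walsh are not needed.
\item A single inequality replaces the case analysis in the proof that $D$ is a Banach metric.
\end{itemize}
The longer route has a by-product that ours does not give: every infinite finitely generated virtually abelian group has a
{\em Cayley graph} with a finite orbit in its boundary.

Section \ref{scn:background} contains the definitions and the statement.
Section \ref{scn:proof} contains the whole proof, which relies on no outside result.

\section{Background}
\label{scn:background}

Throughout, $G$ is a finitely generated group. The terminology is that of \cite{RY24}.

\subsection{Metric-functionals}

Given a metric $d$ on $G$, attach to each $x \in G$ the function $b_x(y) = d(x,y)-d(x,1)$.
A \define{metric-functional} is a pointwise limit of such functions that is not itself of the form $b_x$.
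As $G$ is countable, limits of sequences suffice.
The metric-functionals form the \define{boundary} $\p(G,d)$.

\subsection{Cayley graphs}

For a finite symmetric generating set $S$, let $|x|_S$ be the word length of $x$, and let $d_S(x,y) = |x^{-1}y|_S$.
This is the distance in the Cayley graph, and we call it a \define{Cayley metric}. It is left-invariant and has finite balls.

\subsection{Action on the boundary}

The formula
$$ x.f(y) = f(x^{-1}y) - f(x^{-1}) $$
defines a linear action of $G$ on the functions $f : G \to \R$ with $f(1)=0$.
For a left-invariant metric $d$ we have $x.b_y = b_{xy}$, so the action preserves $\p(G,d)$.
Putting $x = a^{-1}$, we see that a subgroup $H$ fixes $f$ if and only if
\begin{equation} \label{eqn:fixed}
f(ay) = f(a) + f(y) \qquad \text{for all } a \in H , \ y \in G .
\end{equation}

\begin{definition}
A function $G \to \Z$ is a \define{virtual homomorphism} if it restricts to a non-trivial homomorphism on some subgroup of finite index.
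\end{definition}

\subsection{Banach metrics}

\begin{definition}[\cite{RY24}] \label{dfn:Banach}
For infinite $G$, a \define{Banach metric} is a metric on $G$ that
\begin{enumerate}
\item takes integer values,
\item is left-invariant,
\item has finite balls,
\item is quasi-isometric to a Cayley metric, and
\item has no bounded metric-functional.
\end{enumerate}
\end{definition}

\subsection{Detection of virtual homomorphisms}

\begin{theorem}[Ron-George and Yadin {\cite[Theorem 2.7]{RY24}}] \label{thm:detection}
A finitely generated group $G$ admits a virtual homomorphism if and only if there are a Banach metric $d$ on $G$
and a point $h \in \p(G,d)$ whose orbit $G.h$ is finite.

If $G$ itself has a homomorphism onto $\Z$, then $d$ and $h$ can be chosen with $h$ fixed by $G$.
\end{theorem}

We deduce the theorem from three lemmas at the end of Section \ref{scn:detection}.
A finite group satisfies neither condition, so from now on $G$ is infinite.

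\section{Metric-functionals and signed sums}
\label{scn:proof}

\subsection{Basic properties of functions with a finite orbit}

The first lemma is standard, and is the reason behind Karlsson's observation.

\begin{lemma} \label{lem:basic}
Let $H \leq G$ have finite index.
\begin{enumerate}
\item[(a)] Every homomorphism $\vphi : H \to \Z$ extends to a function $G \to \Z$ fixed by $H$.
\item[(b)] If $f : G \to \Z$ is unbounded and fixed by $H$, then $f|_H$ is a non-trivial homomorphism.
In particular, $f$ is unbounded from above.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G = \biguplus_{r \in R} Hr$ with $R$ finite and $1 \in R$.
For (a), the function $f(ar) = \vphi(a)$, where $a \in H$ and $r \in R$, satisfies \eqref{eqn:fixed}.
For (b), \eqref{eqn:fixed} shows that $f|_H$ is a homomorphism and that $f(G) = f(H) + f(R)$.
As $f(R)$ is finite, $f(H) \neq \{0\}$.
\end{proof}

\subsection{Banach metric construction}
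\label{scn:construction}

In the next two lemmas, $\{f_1,\ldots,f_k\}$ is a finite $G$-orbit of unbounded functions $G \to \Z$ vanishing at $1$,
and $N$ is the intersection of their stabilizers. The subgroup $N$ has finite index. By linearity it fixes each element of the finite set
$$ F = \{ \pm f_1 \pm \cdots \pm f_k \} , $$
where all choices of signs are allowed. Define
\begin{equation} \label{eqn:rho}
\rho(x,y) = \sum_{i=1}^k |f_i(y) - f_i(x)| = \max_{f \in F} \big( f(y) - f(x) \big) .
\end{equation}
This is an integer valued pseudometric. It is left-invariant, because
$$ f_i(gy) - f_i(gx) = (g^{-1}.f_i)(y) - (g^{-1}.f_i)(x) $$
and $g^{-1}$ permutes the $f_i$.

The definition of $\rho$ is a version of the classical induction of an isometric action from a finite index subgroup;
length functions of this shape appear, for instance, in \cite[Section 6.B]{Cornulier}.
The next proof starts with the usual pigeonhole argument for Cayley graphs, as in \cite[Lemma 3.1]{RY24}.
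Its last inequality may be compared with Walsh's description of the horofunctions of $\ell_\infty$-products \cite{Walsh18}.

\begin{lemma} \label{lem:Banach}
For every finite symmetric generating set $S$, the function $D = \max\{d_S,\rho\}$ is a Banach metric on $G$.
\end{lemma}

\begin{proof}
By the above, $D$ is an integer valued left-invariant metric.
The triangle inequality gives $d_S \leq D \leq C d_S$ with $C = \max_{s \in S} D(1,s)$.
So properties (1)--(4) of Definition \ref{dfn:Banach} hold.

For (5), let $b_{x_n} \to h \in \p(G,D)$, and suppose that $|h| < r$ for some integer $r$.
Since $h$ is not of the form $b_x$, no element occurs infinitely often among the $x_n$, so $|x_n|_S \to \infty$.
For large $n$, a geodesic from $1$ to $x_n$ in the Cayley graph therefore meets the finite sphere $\{ y : |y|_S = r \}$.
Passing to a subsequence, we get a single $y$ with $d_S(x_n,y) = |x_n|_S - r$ for all $n$.
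Since $h(y) > -r$, for large $n$ we have
$$ D(x_n,y) > D(x_n,1) - r \geq |x_n|_S - r = d_S(x_n,y) , $$
and so $D(x_n,y) = \rho(x_n,y)$.
By \eqref{eqn:rho}, along a further subsequence there is a single $f \in F$ with
$$ D(x_n,y) = f(y) - f(x_n) . $$
The left-hand side tends to infinity, so $f$ is unbounded.
As $N$ fixes $f$, Lemma \ref{lem:basic}(b) shows that $f$ is unbounded from above.
For every $z \in G$ we have $D(x_n,z) \geq f(z) - f(x_n)$ by \eqref{eqn:rho}, and hence
$$ h(z) - h(y) = \lim_{n \to \infty} \big( D(x_n,z) - D(x_n,y) \big) \geq f(z) - f(y) . $$
Thus $h$ is unbounded from above, a contradiction.
\end{proof}

\subsection{Virtual homomorphisms}
\label{scn:detection}

It remains to go to infinity in a direction in which $\rho$ outgrows $d_S$.
The computation is the familiar one for the corner points of the boundary of $\Z^k$ with the $\ell_1$-metric
(compare \cite[Example 3.8]{RY24}).

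\begin{lemma} \label{lem:limit}
There is a finite symmetric generating set $S$ such that, for $D = \max\{d_S,\rho\}$, the boundary $\p(G,D)$ contains an element of $F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(b), each $f_i|_N$ is a homomorphism and there is $a_i \in N$ with $f_i(a_i) \neq 0$.
Let $t = a_1^{p} a_2^{p^2} \cdots a_k^{p^k} \in N$.
Each $f_i(t) = \sum_{j} f_i(a_j) p^j$ is a non-constant polynomial in $p$,
so we may fix a positive integer $p$ with $|f_i(t)| \geq 2$ for all $i$.
Take any finite symmetric generating set $S$ containing $t$, and put
$$ m = \sum_{i=1}^k |f_i(t)| \geq 2 , \qquad h = - \sum_{i=1}^k \operatorname{sign}(f_i(t)) \, f_i \in F . $$

Fix $y \in G$. For large $n$, each $n f_i(t) - f_i(y)$ has the sign of $f_i(t)$, so
$$ \rho(t^n,y) = \sum_{i=1}^k |n f_i(t) - f_i(y)| = mn + h(y) . $$
Since $d_S(t^n,y) \leq n + |y|_S$ and $m \geq 2$, it follows that $D(t^n,y) = mn + h(y)$ for large $n$.
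Subtracting the same identity for $y=1$ gives $b_{t^n}(y) \to h(y)$.

Finally, $h(t^n) = -mn$, whereas each $b_x$ is bounded from below by $-D(x,1)$. Hence $h \in \p(G,D)$.
\end{proof}

\begin{example}
Let $G$ be free on $u,v$, and let $\vphi(x)$ be the exponent sum of $u$ in $x$. The orbit of $\vphi$ is $\{\vphi\}$.
With $t = u^{-2}$ and $S = \{u^{\pm 1}, u^{\pm 2}, v^{\pm 1}\}$, the metric is
$D(x,y) = \max\{ d_S(x,y) , |\vphi(x) - \vphi(y)| \}$, and the boundary point $\lim_n b_{t^n}$ is $\vphi$ itself.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:detection}]
Let $d$ be a Banach metric, and let $h \in \p(G,d)$ have a finite orbit.
Then $h$ is integer valued, unbounded, and fixed by a finite index subgroup.
By Lemma \ref{lem:basic}(b) it is a virtual homomorphism.

Conversely, let $H \leq G$ have finite index and let $\vphi : H \to \Z$ be a non-trivial homomorphism.
Lemma \ref{lem:basic}(a) extends $\vphi$ to a function $G \to \Z$ fixed by $H$.
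This extension is unbounded, so its orbit is a finite set $\{f_1,\ldots,f_k\}$ of unbounded functions, as in Section \ref{scn:construction}.
Lemmas \ref{lem:Banach} and \ref{lem:limit} give a Banach metric $D$ and a point $h \in F \cap \p(G,D)$.
The finite index subgroup $N$ fixes $h$, so $G.h$ is finite.

If $G$ has a homomorphism $\vphi$ onto $\Z$, take $H = G$. The orbit is then $\{\vphi\}$, so $N = G$ and $h$ is fixed by $G$.
\end{proof}

\end{document}
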